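\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathsf{b}}
\newcommand{\rr}{\mathsf{r}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title[HMMs with unknown inhomogeneous noise]{Estimation of transition probabilities in hidden Markov models with unknown inhomogeneous noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite state hidden Markov models whose emission distributions are unknown and may change at every time step. The inhomogeneity need not vanish. We construct an estimator of the transition matrix that is $\sqrt n$-consistent and asymptotically normal whenever $o(\sqrt n)$ bits describe the emission distributions up to an error $n^{-q}$, however small $q>0$ is. The order $\sqrt n$ of the number of bits is sharp. For completely arbitrary fluctuations of size $\delta$ we show that the minimax risk is $(n^{-1/2}+\delta^{\log_2\log(1/\delta)})^{1+o(1)}$. The results are applied to vanishing noise, to voltage-dependent noise and to inhomogeneities of entropy zero.
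\end{abstract}

\maketitle

\section{Introduction}
\noindent
\emph{Motivation.}
In an ion channel recording the object of interest is the gating, that is, the transition matrix of a hidden chain that switches between open and closed states. The distribution of the measured current in each state is a nuisance parameter. It often changes during the experiment, because the voltage is varied or the baseline drifts. The data then follow a hidden Markov model (HMM) with time-dependent emission distributions.

Diehn, Munk and Rudolf \cite{DMR} studied such models when the inhomogeneity dies out sufficiently fast. They proved strong consistency of the maximum likelihood estimator (MLE), which requires the form of the inhomogeneity, and of a quasi-MLE, which ignores it. They point out that this form is seldom known, and they show that the quasi-MLE can be inconsistent if the noise persists. Its asymptotic normality is left open in their applications, as is a theory for general inhomogeneous HMMs.

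This paper addresses the underlying question. How accurately can the transition matrix be estimated if the emission distributions are unknown and different at each time? Every observation then brings its own infinite-dimensional nuisance parameter.

\emph{Main result.}
Under non-degeneracy conditions of the kind used for homogeneous nonparametric HMMs, we obtain the following answers for $n$ observations.
\begin{enumerate}[label=\arabic*.)]
\item Fix a code for parameter sequences and an integer $m\ge2$. There is an estimator whose error is of order
\[
 n^{-1/2}+\Lambda/n+\delta^m
\]
whenever $\Lambda$ bits describe the true sequence up to an error $\delta$. It is asymptotically normal if the last two terms are $o(n^{-1/2})$, see Theorem~\ref{thm:upper}.
\item If the emission distributions fluctuate arbitrarily within total variation distance $\delta$ of fixed ones, then the minimax risk is
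\begin{equation}\label{eq:law}
 \big(n^{-1/2}+\delta^{\,\log_2\log(1/\delta)}\big)^{1+o(1)},
\end{equation}
see Theorem~\ref{thm:law}. So arbitrary inhomogeneity destroys identifiability for every $\delta>0$, but by an amount smaller than any power of $\delta$.
\item The term $\Lambda/n$ cannot be improved, see Theorem~\ref{thm:bits}.
\end{enumerate}
Since $m$ is arbitrary, a very crude description of the inhomogeneity suffices for inference at the parametric rate. For example, the emission distributions may depend on time or on covariates through an unknown function of any positive H\"older smoothness. There is no smoothness threshold, such as the exponent $1/4$ in variance estimation with an unknown trend \cite{WBCL}.

The exponent in \eqref{eq:law} arises as follows. We cancel the influence of the emission distributions one order at a time, and each order doubles the number of consecutive observations that are used. A bisection argument shows that this doubling is unavoidable. As the chain forgets exponentially fast, only windows of length about $\log(1/\delta)$ are useful.

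\emph{Literature review and connection to this work.}
For homogeneous HMMs, consistency and asymptotic normality of the MLE are treated in \cite{BP,Ler,BRR,DMOH}. Nonparametric identifiability is due to \cite{AMR,GCR}, and efficient estimation of the transition matrix with unknown emission distributions to \cite{MR}. For inhomogeneous HMMs, besides \cite{DMR}, consistency of the MLE has been shown for periodic parameters \cite{Tou} and for polynomial trends \cite{LT}. Jensen \cite{Jen} proves asymptotic normality of $M$-estimators when the time dependence is specified up to a finite-dimensional parameter. Lecestre \cite{Lec} allows contaminated observations and bounds the squared Hellinger risk linearly in the contamination rate; see \cite{CGR} for independent data. We know of no earlier result that gives the parametric rate under nonparametric time dependence, or the minimax risk under arbitrary time dependence.

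Several ingredients have precursors. Estimating functions that are orthogonal to a nuisance parameter to higher order appear in \cite{WL,MSZ,BJW}. In likelihood models they are obtained by a projection. Our difficulty is to show that any information survives when no nuisance parameter is used twice. We do this by a correction scheme reminiscent of the stability theory of approximate homomorphisms \cite{Kaz,Joh}. The preliminary estimator is a form of defensive forecasting \cite{VTS}, and our complexity index resembles the index of resolvability \cite{BC}. The lower bounds use a standard cluster expansion estimate \cite{KP}, Shearer's measure \cite{She,SS} and random codebooks as in \cite{Wyn}.

Sections~\ref{sec:setup} and~\ref{sec:main} contain the setting and the results, and Section~\ref{sec:appl} the applications. Limitations are discussed in Section~\ref{sec:disc}. The theorems are proved in Section~\ref{sec:proofs}.

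\section{Setup and notation}\label{sec:setup}
\noindent
Let $S=\{1,\dots,K\}$ with known $K\ge2$, and let $G$ be a measurable space. The hidden Markov chain $(X_t)_{t\ge0}$ has an arbitrary initial distribution and transition probabilities $\P(X_t=y\mid X_{t-1}=x)=P_t(x,y)$. Given the chain, the observations $Z_1,\dots,Z_n\in G$ are independent, and $Z_t$ has distribution $F_t(X_t,\cdot)$. The matrices $P_t$ and the kernels $F_t$ are deterministic and unknown, and they may depend on $n$. We estimate
\[
 \bar P_n:=\frac1n\sum_{t=1}^nP_t .
\]
In the main case of interest $P_t=P$ for all $t$, and $\bar P_n=P$.

Our estimator uses the data only through a finite measurable partition $G_1,\dots,G_D$ of $G$. Define stochastic $K\times D$ matrices by $A_t(x,j):=F_t(x,G_j)$, and put $\theta_t:=(P_t,A_t)$.

For a matrix $M$ let $|M|:=\max_x\sum_y|M(x,y)|$, and for a pair of matrices take the larger of the two norms. For kernels, $|F-F'|$ is the largest total variation norm of $F(x,\cdot)-F'(x,\cdot)$, normalized as an $L^1$-distance. We write $e_x$ for the unit column vectors, $\one$ for their sum, and $E_x:=e_xe_x^T$.

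\section{Assumptions and main results}\label{sec:main}

\subsection{Structural conditions}
Let $\Theta=\mathcal P\times\mathcal A$, where $\mathcal P$ and $\mathcal A$ are compact sets of stochastic $K\times K$ and $K\times D$ matrices.

\subsubsection*{Non-degenerate transitions}
\begin{enumerate}[label=(P)]
\item\label{P} Every $P\in\mathcal P$ is invertible and has positive entries.
\end{enumerate}
\subsubsection*{Distinguishable states}
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Every $A\in\mathcal A$ has rank $K$.
\item\label{E2} A non-trivial permutation of the rows of $A\in\mathcal A$ never lies in $\mathcal A$.
\end{enumerate}

\begin{remark}\label{rem:partition}
Condition \ref{P} holds for the transition matrix of any irreducible continuous-time chain sampled at a fixed interval. Condition \ref{E2} fixes the labels of the states, for instance by ordering the conductance levels.

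Consider a $|\cdot|$-compact family of kernels with linearly independent rows, no two of which differ by a relabeling. Then some partition gives \ref{E1} and \ref{E2}. Indeed, for a single kernel the vectors $(F(x,H))_{x\in S}$, $H\subseteq G$, span $\R^K$, so a finite partition gives rank $K$. Likewise a finite partition separates two different kernels. Both properties persist under refinement and small perturbations, and compactness applies. This covers compact Gaussian and Poisson families with separated, ordered means.
\end{remark}

\subsubsection*{Complexity of the inhomogeneity}
\begin{Def}
A \emph{dictionary} is a finite non-empty set $\mathcal G\subset\Theta^n$ with code lengths $\Lambda(\gamma)$ satisfying $\sum_{\gamma\in\mathcal G}e^{-\Lambda(\gamma)}\le1$. The \emph{index of order $m$} of an HMM is
\[
 \mathcal I_{n,m}:=\min_{\gamma\in\mathcal G}\Big\{\Lambda(\gamma)+\sum_{t=1}^n|\theta_t-\gamma_t|^m\Big\}+\sum_{t=1}^{n-1}|P_{t+1}-P_t| .
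\]
\end{Def}
\noindent
The \emph{constant dictionary} consists of the constant sequences with values in a minimal $1/n$-net of $\Theta$, with equal code lengths $\mathcal O(\log n)$.

\subsection{Rate of convergence and asymptotic normality}
Below, $C$ and $c$ are positive constants whose values may change. Unless stated otherwise they depend only on $\Theta$. The symbol $C_m$ stands for a constant of the form $\exp(Cm2^m)$.

\begin{thm}\label{thm:upper}
Assume \ref{P}, \ref{E1} and \ref{E2}. For each integer $m\ge2$ and each dictionary, the statistics $\hat P_n$ and $\hat\Sigma_n$ defined in \eqref{eq:estimator} have the following properties, for every HMM as in Section~\ref{sec:setup}.
\begin{enumerate}[label=(\alph*)]
\item For all $\tau\ge1$, with probability at least $1-e^{-\tau}$,
\[
 |\hat P_n-\bar P_n|\le C_m\Big(\sqrt{\frac{\tau}{n}}+\frac{\mathcal I_{n,m}}{n}\Big).
\]
\item Let $m$ be fixed and $\mathcal I_{n,m}=o(\sqrt n)$. Identify matrices with the vectors of their off-diagonal entries. Then
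\[
 \sqrt n\,\hat\Sigma_n^{-1/2}(\hat P_n-\bar P_n)\overset{\mathcal D}{\longrightarrow}\mathcal N(0,I),
\]
and the eigenvalues of $\hat\Sigma_n$ are bounded away from zero and infinity with probability tending to one.
\end{enumerate}
\end{thm}
\noindent
The true parameters need not lie in $\Theta$. In particular, changing $o(\sqrt n)$ of the kernels $F_t$ arbitrarily does not affect (b).

\subsection{Minimax risks}\label{sec:minimax}
Fix an invertible transition matrix $P^*$ with positive entries, a kernel $F^*$ with linearly independent rows, and a sufficiently small $r>0$. In this subsection $P_t=P$ is constant and $|P-P^*|\le r$. Let
\[
 R_n(\delta):=\inf_{\hat P}\ \sup\ \E|\hat P-P| .
\]
The infimum is over all estimators based on $Z_1,\dots,Z_n$. The supremum is over all such $P$, all initial distributions, and all sequences with $\max_t|F_t-F|\le\delta$ for some kernel $F$ with $|F-F^*|\le r$.

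\begin{thm}\label{thm:law}
As $n\to\infty$ and $\delta\to0$, with no relation between the two,
\[
 R_n(\delta)=\big(n^{-1/2}+\delta^{\,\log_2\log(1/\delta)}\big)^{1+o(1)} .
\]
The same holds if $F=F^*$ is known.
\end{thm}

For a set $\mathcal S$ of sequences $(F_1,\dots,F_n)$, let $R(\mathcal S)$ be the corresponding minimax risk when the sequence is known to lie in $\mathcal S$.

\begin{thm}\label{thm:bits}
Fix a sufficiently small $\delta>0$. There are $c,C>0$, which may depend on $\delta$, such that for all $8\le\Lambda\le n$,
\[
 c\Big(\frac1{\sqrt n}+\frac\Lambda n\Big)\le\sup_{\mathcal S}R(\mathcal S)\le C\Big(\frac1{\sqrt n}+\frac\Lambda n\Big).
\]
Here $\mathcal S$ ranges over the sets of at most $e^\Lambda$ sequences with $\max_t|F_t-F^*|\le\delta$.
\end{thm}

\section{Application}\label{sec:appl}
\noindent
Throughout this section we assume \ref{P}, \ref{E1} and \ref{E2}. For a fixed infinite parameter sequence, $\mathcal I_{n,m}=o(n)$ implies strong consistency. This follows from Theorem~\ref{thm:upper}(a) with $\tau=2\log n$ and the Borel--Cantelli lemma.

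\subsection{Vanishing noise}
\begin{coro}\label{cor:vanish}
Let $(P,A)\in\Theta$, $P_t=P$ and $|A_t-A|=\mathcal O(t^{-q})$ for some $q>0$. With the constant dictionary and $m>\max\{1,1/(2q)\}$, the estimator $\hat P_n$ is strongly consistent and Theorem~\ref{thm:upper}(b) applies.
\end{coro}
\begin{proof}
We have $\mathcal I_{n,m}=\mathcal O(\log n+\sum_{t\le n}t^{-qm})=o(\sqrt n)$.
\end{proof}

In the examples of \cite{DMR} one observes $Z_t=Y_t+\eps_t$, where $(X_t,Y_t)$ is a homogeneous HMM and the noise is independent of it.
\begin{itemize}
\item In the Poisson model $\eps_t\sim\mathrm{Poi}(\beta_t)$, and $|A_t-A|\le2\beta_t$.
\item In the linear Gaussian model $\eps_t\sim\mathcal N(0,\beta_t^2I)$, and $|A_t-A|=\mathcal O(\beta_t^2)$.
\item In the hybrid model $Y_t$ is Poisson and $\eps_t\sim\mathcal N(0,\beta_t^2)$. If the cells are determined by the nearest integer, then $|A_t-A|\le2\P(|\eps_t|\ge1/2)\le8\beta_t^2$.
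\end{itemize}
In all three models, any polynomial decay of $\beta_t$ therefore yields confidence sets for $P$ of diameter $\mathcal O(n^{-1/2})$. Only a lower bound on the exponent has to be known.

\subsection{Voltage-dependent noise}
In a real experiment the voltage stays in a bounded range, so the noise does not vanish. Let $u_1,\dots,u_n\in[0,1]^d$ be arbitrary known, deterministic covariates, such as voltage, temperature or rescaled time. The gating may vary as well.

\begin{coro}
Let $A_t=a(u_t)$ and $P_t=p(t/n)$. Suppose that the unknown function $a\colon[0,1]^d\to\mathcal A$ is H\"older continuous with exponent $\alpha\in(0,1]$, and that $p\colon[0,1]\to\mathcal P$ is Lipschitz. For $m>2d/\alpha$ and a dictionary that does not depend on $a$ or $p$, Theorem~\ref{thm:upper}(b) holds with $\bar P_n$ replaced by $\int_0^1p(s)\,ds$.
\end{coro}
\begin{proof}
Put $k=\lceil n^{1/(4d)}\rceil$. Use all step functions on $k^d$ equal cubes for $a$ and on $k$ equal intervals for $p$, with values in $1/n$-nets and equal code lengths. Then $\mathcal I_{n,m}=\mathcal O(n^{1/4}\log n+n^{1-m\alpha/(4d)})=o(\sqrt n)$. Moreover $\bar P_n=\int_0^1p+\mathcal O(1/n)$.
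\end{proof}
\noindent
Applied to a segment of a voltage ramp, this gives confidence sets for the mean transition matrix in a prescribed voltage range.

\subsection{Inhomogeneity of entropy zero}
Let $(A_t)_{t\ge1}$ be a sequence in $\mathcal A$. Let $N(k,\eta)$ be the least number of elements of $\mathcal A^k$ needed to approximate every segment $(A_{t+1},\dots,A_{t+k})$ within $\eta$ in each coordinate. The sequence has \emph{entropy zero} if $\log N(k,\eta)=o(k)$ for all $\eta>0$. Examples are sequences with $A_{t+1}-A_t\to0$, at whatever rate, and periodic or almost periodic sequences.

\begin{coro}
There is one sequence of estimators that converges almost surely to $P$ for every constant $P\in\mathcal P$ and every sequence in $\mathcal A$ of entropy zero.
\end{coro}
\begin{proof}
Generate $\gamma$ at random. Choose $j,k\le n$ with weight $2^{-j-k}$. Choose uniformly a point of a finite $1/j$-net of $\mathcal P$, and a non-empty set of $k$-tuples from a finite $1/j$-net of $\mathcal A$. Concatenate $\lceil n/k\rceil$ uniformly chosen tuples from this set and truncate at length $n$. Let $e^{-\Lambda(\gamma)}$ be the total weight of $\gamma$. For all $j$ and $k$,
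\[
 \limsup_{n\to\infty}\mathcal I_{n,2}/n\le k^{-1}\log N(k,1/j)+(2/j)^2 .
\]
Let $k\to\infty$ and then $j\to\infty$.
\end{proof}

\section{Discussion and limitations}\label{sec:disc}

\subsection{The role of conditional independence}
Theorem~\ref{thm:law} uses that the kernels $F_t$ are chosen without knowledge of the hidden path. By conditioning, it also covers random kernels that are independent of the chain, with any dependence among themselves. An adversary who sees the path is much stronger. Two chains with positive transition matrices at distance $c\delta$ can be coupled so that they disagree at an expected fraction of at most $\delta$ of the times. Replacing the observations at these times causes an error of order $\delta$.

\subsection{The assumptions}
We need more of the transition matrix than the irreducibility assumed in \cite{DMR}. Some rank condition is necessary. If all rows of $P$ are equal, the observations are independent, and $P$ is not identifiable with unknown emission distributions. We estimate only the transition matrix. The kernel $F$ in Theorem~\ref{thm:law} is evidently determined only up to an error of order $\delta$.

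\subsection{Efficiency and computation}
The estimator does not maximize a likelihood, and we do not claim that its asymptotic variance is minimal. The order $m$ must be chosen in advance, and in Theorem~\ref{thm:law} it depends on $n$ and $\delta$. The constants grow very fast with $m$, and the computation runs through the whole dictionary. Our results thus determine what is statistically possible. Practical versions remain to be developed.

\section{Proofs and auxiliary results}\label{sec:proofs}

\subsection{Statistics that are insensitive to the emission distributions}
The upper bounds rest on the following result.

\begin{prop}\label{prop:orth}
Let $m\ge1$ and $L=L_m:=9\cdot2^{m-1}-7$. For each $(P,A_1,\dots,A_L)\in\mathcal P\times\mathcal A^L$ there is a $K\times K$ matrix $\Psi$, which is a function of the cells containing $Z_1,\dots,Z_L$, with the following properties. It depends continuously on $(P,A_1,\dots,A_L)$, and $|\Psi|\le C_m$. For every HMM with a constant transition matrix $P'$, cell probabilities $A_1',\dots,A_L'$ and any initial state,
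\[
 |\E\Psi-P'|\le C_m\max\big\{|P'-P|,\,|A_1'-A_1|,\dots,|A_L'-A_L|\big\}^m .
\]
\end{prop}

We first work with formal power series. Fix $P\in\mathcal P$ and put $Q=P+U$, where $U$ has zero row sums. The indeterminates are the off-diagonal entries of $U$ and the entries of $K\times K$ matrices $B_1,B_2,\dots$. Write $f\equiv_kg$ if $f-g$ has no terms of degree less than $k$.

A \emph{statistic of length $L$} is a real linear combination $\psi$ of monomials $\prod_{t\in H}\xi_t(y_t)$, where $H\subseteq\{1,\dots,L\}$ and $y_t\in S$. Let $\|\psi\|$ be the sum of the absolute values of its coefficients. The \emph{response} $T(\psi)$ is linear in $\psi$, and for a monomial it is
\[
 Q\Delta_1Q\Delta_2\cdots Q\Delta_L,\qquad
 \Delta_t=\begin{cases}\diag((I+B_t)e_{y_t}),&t\in H,\\ I,&t\notin H.\end{cases}
\]
To interpret this, let the chain have transition matrix $Q$, and let $\xi_t$ be a function of $Z_t$ with $\E[\xi_t(y)\mid X_t=x]=(I+B_t)(x,y)$. Then
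\begin{equation}\label{eq:response}
 T(\psi)(x,y)=\E[\psi\,1_{\{X_L=y\}}\mid X_0=x].
\end{equation}
The concatenation $\psi*\psi'$ is the product of $\psi$ with $\psi'$ shifted to the subsequent times. Its response is $T(\psi)T(\psi')$, where the indices of the $B_t$ in the second factor are shifted accordingly. The constant statistic $1_k$ of length $k$ has response exactly $Q^k$.

Let $\mathcal H$ be the algebra of matrix power series $h=\sum_\alpha h_\alpha U^\alpha$ in the off-diagonal entries of $U$ alone. The seminorm $\|h\|_m:=\sum_{|\alpha|<m}|h_\alpha|$ is submultiplicative. By \ref{P} and the Neumann series, $Q$ and $Q^{-1}$ are bounded in the submultiplicative norm $\sum_\alpha|h_\alpha|c^{|\alpha|}$ for small $c$. Hence
\begin{equation}\label{eq:powers}
 \|Q^k\|_{m+1}\le C^{|k|+m},\qquad k\in\mathbb Z .
\end{equation}
Let $\mathcal H_m$ be $\mathcal H$ modulo terms of degree greater than $m$. It has the basis $\{U^\alpha e_xe_y^T:|\alpha|\le m\}$. Put $p_{jx}:=Q^jE_xQ^{-j}$. The \emph{defects} of two linear maps $R_1,R_2\colon\mathcal H_m\to\R^{K\times K}$ are the matrices
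\begin{equation}\label{eq:defects}
 R_1(a)-R_2(a),\qquad R_1(a)b(0)+a(0)R_2(b)-R_1(ab),\qquad R_1(p_{jx})\,p_{jy}(0),
\end{equation}
where $a,b$ run through the basis, $j\in\{1,2,3\}$ and $x\ne y$.

\begin{lemma}\label{lem:rigid}
For each basis element $a$, every entry of $R_1(a)$ is a linear combination of the entries of the defects. The coefficients do not depend on $R_1,R_2$, they are continuous in $P$, and their absolute values sum to at most $C^m$.
\end{lemma}
\begin{proof}
First let $m=1$ and suppose that all defects vanish. We show that $R_1=R_2=0$. The first two families say that $R:=R_1=R_2$ satisfies $R(ab)=R(a)b(0)+a(0)R(b)$. Every derivation of the matrix algebra is inner, so $R(a)=[\beta,a]=\beta a-a\beta$ for constant $a$ and some matrix $\beta$. If $u$ is an off-diagonal entry of $U$, then $R(uI)a=R(ua)=aR(uI)$ for constant $a$, so $R(uI)$ is a scalar matrix. Thus there is a matrix $V$ with $V\one=0$ such that
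\[
 R(h)=[\beta,h(0)]+\partial_Vh ,
\]
where $\partial_V$ is the derivative at $U=0$ in direction $V$.

Define $\beta_j:=P^{-j}(\beta P^j+\partial_VQ^j)$. The product rule gives
\[
 R(p_{jx})=P^j[\beta_j,E_x]P^{-j},\qquad P\beta_{j+1}=\beta_jP+V .
\]
The third family now says that $E_x\beta_jE_y=0$ for $x\neq y$. So $\beta_1,\beta_2,\beta_3$ are diagonal. They satisfy $P(\beta_3-\beta_2)=(\beta_2-\beta_1)P$. Since all entries of $P$ are positive, this forces $\beta_2-\beta_1=\kappa I$ with a scalar $\kappa$. Therefore
\[
 V=\kappa P+P\beta_1-\beta_1P,\qquad 0=V\one=\kappa\one+(P-I)\beta_1\one .
\]
Multiplying by the invariant distribution of $P$ gives $\kappa=0$. Then $\beta_1\one$ is fixed by $P$, hence constant. So $\beta_1$ is scalar, $V=0$, and $\beta=P\beta_1P^{-1}$ is scalar. This proves $R=0$. By compactness of $\mathcal P$, for $m=1$ the values of $R_1,R_2$ on the basis are at most $C$ times the largest defect.

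Now let $m$ be arbitrary and let all defects have norm at most $\eps$. A basis element $h$ of degree at least two is a product of basis elements $a,b$ with $a(0)=b(0)=0$. Hence $|R_1(h)|\le\eps$ and $|R_2(h)|\le2\eps$. Consider the maps on $\mathcal H_1$ that agree with $R_1,R_2$ on the basis elements of degree at most one. By \eqref{eq:powers} their defects are at most $C^m\eps$. So all values of $R_1,R_2$ on the basis are at most $C^m\eps$.

All dimensions are polynomial in $m$. Thus the linear map $\mathsf D$ from $(R_1,R_2)$ to the defects has smallest singular value at least $C^{-m}$. Its left inverse $(\mathsf D^T\mathsf D)^{-1}\mathsf D^T$ provides the coefficients.
\end{proof}

The next lemma shows that any function of the unknown transition matrix is a response, to any order.

\begin{lemma}\label{lem:double}
For every $m\ge1$ there is a linear map $\psi_m$ from $\mathcal H$ to the statistics of length $L_m$, continuous in $P$, such that
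\[
 T(\psi_m(h))\equiv_mh,\qquad\|\psi_m(h)\|\le c_m\|h\|_m,\qquad 1\le c_m\le\exp(Cm2^m).
\]
\end{lemma}
\begin{proof}
The response of $\xi_1(x)\xi_2(y)$ has constant term $P(x,y)Pe_xe_y^T$. For $m=1$ we can therefore take
\[
 \psi_1(h):=\sum_{x,y}\frac{(P^{-1}h(0))(x,y)}{P(x,y)}\,\xi_1(x)\xi_2(y).
\]

Suppose that $\psi_m$ is given. Put $L=L_m$ and write $\equiv$ for $\equiv_{m+1}$. We use two copies of $\psi_m$, separated by three time points, to measure their own errors. Define
\[
 \psi^-(h):=\psi_m(Q^Lh),\qquad\psi^+(h):=\psi_m(Q^{-3}hQ^{L+3}).
\]
For statistics of length $2L+3$ let $\tilde T(\psi):=Q^{-L}T(\psi)Q^{-L-3}$. If $\psi',\chi,\psi''$ have lengths $L,3,L$, then
\[
 \tilde T(\psi'*\chi*\psi'')=\big[Q^{-L}T(\psi')\big]\,\big[T(\chi)Q^{-3}\big]\,\big[Q^3T(\psi'')Q^{-L-3}\big].
\]
Each bracket equals $I$ for the constant statistic. For $\psi'=\psi^-(h)$ the first bracket is $\equiv h+R_1(h)$, and for $\psi''=\psi^+(h)$ the third is $\equiv h+R_2(h)$. Here $R_i(h)$ is homogeneous of degree $m$ in the indeterminates. It is linear in $h$ and depends only on the class of $h$ in $\mathcal H_m$. For $\chi=\xi_j(y)$ the middle bracket is $Q^j\Delta Q^{-j}$, where $\Delta$ is diagonal with constant term $E_y$.

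Consider the statistics
\begin{align*}
 &\psi^-(a)*1_3*1_L-1_L*1_3*\psi^+(a),\\
 &\psi^-(a)*1_3*\psi^+(b)-\psi^-(ab)*1_3*1_L,\\
 &\psi^-(p_{jx})*\xi_j(y)*\psi^+(p_{jy}),\qquad x\neq y .
\end{align*}
Up to $\equiv$, their images under $\tilde T$ are the three expressions in \eqref{eq:defects}. For the second and third we use $2m\ge m+1$. For the third we also use $p_{jx}p_{jy}=0$ and the exact identity
\[
 p_{jx}\,Q^j\Delta Q^{-j}\,p_{jy}=Q^jE_x\Delta E_yQ^{-j}=0,
\]
which holds whatever the emission distribution at that time is.

Apply Lemma~\ref{lem:rigid} to the coefficient of each monomial of degree $m$ in $(R_1,R_2)$. Multiplication by matrix units on both sides moves any entry of a matrix to any position. We obtain
\[
 R_1(h)\equiv\sum_k a_k\,\tilde T(s_k)\,b_k .
\]
Here $(s_k)$ is a fixed finite list of the statistics above, with repetitions. The $b_k$ are fixed matrix units. The $a_k$ are real matrices, linear in $h$ and continuous in $P$, with $\sum_k|a_k|\le C^m\|h\|_{m+1}$.

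Given $f\in\mathcal H$, take $h=Q^{-L-2}fQ^{-L-5}$ and set
\[
 \psi_{m+1}(f):=1_2*\psi^-(h)*1_{L+5}-\sum_k\psi_1(P^{L+2}a_kP^{-L})*s_k*\psi_1(P^{-L-3}b_kP^{L+5}).
\]
This statistic has length $2L+7=L_{m+1}$. The response of its first term is $\equiv f+P^{L+2}R_1(h)P^{L+5}$. We have $T(s_k)\equiv P^L\tilde T(s_k)P^{L+3}$, and this has no terms of degree less than $m$. So only the constant terms of the two outer responses matter, and the response of the sum is $\equiv P^{L+2}R_1(h)P^{L+5}$. Hence $T(\psi_{m+1}(f))\equiv f$.

By \eqref{eq:powers} and $m\le L_m$ we may take $c_{m+1}=C^{L_m}c_m^2$. Then $2^{-m}\log c_m$ increases by at most a constant in each step, which gives the bound on $c_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orth}]
By \ref{E1} the matrices $A_t^+:=A_t^T(A_tA_t^T)^{-1}$ are bounded and continuous. Put $\xi_t(y):=A_t^+(j,y)$ if $Z_t\in G_j$. Then \eqref{eq:response} holds with $U=P'-P$ and $B_t=(A_t'-A_t)A_t^+$. Define $\Psi(x,y):=\psi_m(Q(x,y)I)$. Clearly $|\Psi|\le C^Lc_m\le C_m$.

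The polynomial $T(\Psi(x,y))-Q(x,y)I$ has no terms of degree less than $m$. Its norm is at most $C4^Lc_m$ for complex arguments with $\delta:=\max\{|U|,|B_1|,\dots,|B_L|\}\le1$. By the Schwarz lemma on lines through the origin, it is at most $C4^Lc_m\delta^m$ there. Multiplying by $\one$ and using \eqref{eq:response} proves the claim for $\delta\le1$. For $\delta>1$ the claim follows from $|\Psi|\le C_m$.
\end{proof}

\subsection{The estimator}
Fix $m\ge2$ and put $L=L_m$, $\ell=L+2$ and $N=\lfloor n/\ell\rfloor$. If $N=0$, any stochastic matrix satisfies Theorem~\ref{thm:upper}(a), so assume $N\ge1$. We cut the data into $N$ blocks of length $\ell$, predict the parameters of each block from the earlier blocks, and apply Proposition~\ref{prop:orth} at the prediction.

A \emph{block parameter} is an element $\vartheta=(P,A_1,\dots,A_\ell)$ of $\mathcal P\times\mathcal A^\ell$. Let $\Psi_\vartheta$ be the statistic of Proposition~\ref{prop:orth} for the inner times $2,\dots,\ell-1$ of the block, and let
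\[
 d(\vartheta,\vartheta'):=\max\Big\{|P-P'|,\ \max_{1<t<\ell}|A_t-A_t'|\Big\}.
\]
Let $\Phi$ be the vector of the indicators of all events $\{Z_{t-1}\in G_i,Z_t\in G_j,Z_{t+1}\in G_k\}$ with $1<t<\ell$, divided by $2\sqrt L$. Its Euclidean norm is $\|\Phi\|=1/2$. Let $\mathcal C(\vartheta)$ be the set of expectations of $\Phi$ under $\vartheta$, as the distribution of $X_0$ varies. This set is compact and convex.

The next lemma is a quantitative form of the identifiability argument in \cite{AMR,GCR}.

\begin{lemma}\label{lem:ident}
All block parameters satisfy $d(\vartheta,\vartheta')\le C\sqrt L\,\dist(\mathcal C(\vartheta),\mathcal C(\vartheta'))$.
\end{lemma}
\begin{proof}
Choose initial distributions that attain the distance. The probabilities of the events above then differ by at most $\eps:=2\sqrt L\dist(\mathcal C(\vartheta),\mathcal C(\vartheta'))$. Since $d\le2$, we may assume that $\eps$ is small. Let $\pi_t$ be the distribution of $X_t$. For $t\ge1$ its entries are at least $c$. The cell probabilities at the times $t-1,t,t+1$ form the tensor
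\[
 \sum_x\pi_t(x)\,A^{\rm b}(x,\cdot)\otimes A_t(x,\cdot)\otimes A^{\rm f}(x,\cdot),
\]
where $A^{\rm b}=\diag(\pi_t)^{-1}P^T\diag(\pi_{t-1})A_{t-1}$ and $A^{\rm f}=PA_{t+1}$. The quadruple $(\pi_t,A^{\rm b},A_t,A^{\rm f})$ consists of a positive vector and three stochastic matrices of rank $K$, and it lies in a fixed compact set of such quadruples. By Kruskal's theorem \cite{Kru}, the tensor determines such a quadruple up to a permutation of the states.

The map from quadruples to tensors also has an injective differential. To see this, complete the rows of each matrix to a basis of $\R^D$. In these bases the tensor is $\sum_x\pi_t(x)e_x^{\otimes3}$. Suppose that its derivative in some direction vanishes. The coefficients of $e_y\otimes e_x\otimes e_x$, $y\ne x$, show that the derivative of $A^{\rm b}(x,\cdot)$ is a multiple of $A^{\rm b}(x,\cdot)$. Its entries sum to zero, so it vanishes. The same holds for the other two matrices, and then for $\pi_t$.

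By compactness, the inverse map is therefore Lipschitz up to permutations. So $(\pi_t,A_t)$ is within $C\eps$ of a permutation of $(\pi_t',A_t')$. By \ref{E2} and compactness, this permutation is the identity for small $\eps$. Finally, the cell probabilities at the times $2,3$ form the matrix $A_2^T\diag(\pi_2)PA_3$. With \ref{E1} this gives $|P-P'|\le C\eps$.
\end{proof}

Let $\Phi_i$ be the value of $\Phi$ on block $i$. For $\gamma\in\mathcal G$, let $\vartheta_i^\gamma$ consist of the first transition matrix and the $\ell$ emission matrices of $\gamma$ in block $i$. Start with the weights $w_1(\gamma)=e^{-\Lambda(\gamma)}$, and do the following for $i=1,\dots,N$.
\begin{enumerate}[label=(\roman*)]
\item Choose $\hat\mu_i$ to minimize $\sum_\gamma w_i(\gamma)\dist(\mu,\mathcal C(\vartheta_i^\gamma))^m$ over $\|\mu\|\le1/2$.
\item Choose a block parameter $\hat\vartheta_i$ to minimize $\dist(\hat\mu_i,\mathcal C(\vartheta))$, and call its transition matrix $\hat P^{(i)}$. Let $\Psi_i$ be the value of $\Psi_{\hat\vartheta_i}$ on block $i$.
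\item Let $\hat\mu_i+u_i(\gamma)$ be the projection of $\hat\mu_i$ onto $\mathcal C(\vartheta_i^\gamma)$, and put
\[
 w_{i+1}(\gamma):=w_i(\gamma)(1+\zeta_i(\gamma)),\qquad
 \zeta_i(\gamma):=\tfrac14\|u_i(\gamma)\|^{m-2}\langle u_i(\gamma),\Phi_i-\hat\mu_i\rangle .
\]
\end{enumerate}
Ties are broken by a fixed rule. Measurability is automatic, because the cells take finitely many values. The weights remain positive, since $\|u_i(\gamma)\|\le1$ and $|\zeta_i(\gamma)|\le\frac14\|u_i(\gamma)\|^{m-1}$. Define
\begin{equation}\label{eq:estimator}
 \hat P_n:=\frac1N\sum_{i=1}^N\Psi_i,\qquad
 \hat\Sigma_n:=\frac n{N^2}\sum_{i=1}^N(\Psi_i-\hat P^{(i)})(\Psi_i-\hat P^{(i)})^T ,
\end{equation}
where the second formula refers to the vectors of off-diagonal entries.

From now on let $\gamma$ attain the minimum in $\mathcal I_{n,m}$. Let $\kappa_i$ be the maximum of $|\theta_t-\gamma_t|$ over block $i$, and let $v_i$ be the sum of $|P_{t+1}-P_t|$ within that block. Then $\Lambda(\gamma)+\sum_i(\kappa_i^m+v_i)\le\mathcal I_{n,m}$. Write $\E_i$ for the conditional expectation given all hidden and observed variables before block $i$.

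\begin{lemma}\label{lem:forecast}
For $\tau\ge0$, with probability at least $1-e^{-\tau}$,
\[
 \sum_{i=1}^Nd(\hat\vartheta_i,\vartheta_i^\gamma)^m\le C_m(\mathcal I_{n,m}+\tau).
\]
\end{lemma}
\begin{proof}
The function in (i) is differentiable, and projecting $\mu$ onto the ball does not increase it. So its gradient vanishes at $\hat\mu_i$, which means
\[
 \sum_{\gamma'}w_i(\gamma')\|u_i(\gamma')\|^{m-2}u_i(\gamma')=0 .
\]
The total weight is therefore constant. Dropping the argument $\gamma$, we get $\prod_i(1+\zeta_i)\le e^{\Lambda}$.

Let $b_i:=\dist(\E_i\Phi_i,\mathcal C(\vartheta_i^\gamma))$. Replacing the true matrices in the block by those of $\vartheta_i^\gamma$, one at a time, shows that $b_i\le C\ell(\kappa_i+v_i)$. By convexity, $\langle u_i,\mu-\hat\mu_i\rangle\ge\|u_i\|^2$ for all $\mu\in\mathcal C(\vartheta_i^\gamma)$. Hence $\E_i\zeta_i\ge\frac14(\|u_i\|^m-\|u_i\|^{m-1}b_i)$. Also $2\zeta_i^2\le\frac18\|u_i\|^m$, because $m\ge2$. Distinguishing the cases $b_i\le\|u_i\|/4$ and $b_i>\|u_i\|/4$, we find
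\[
 \E_i[\zeta_i-2\zeta_i^2]\ge a_i:=\tfrac1{16}\|u_i\|^m-4^{m-2}b_i^m .
\]
Since $(1+\zeta)^{-1}\le1-\zeta+2\zeta^2$ for $|\zeta|\le1/4$, it follows that $\E_i[e^{a_i}(1+\zeta_i)^{-1}]\le1$. Consequently $\E\exp(\sum_ia_i)\le e^\Lambda$. By Markov's inequality, with probability at least $1-e^{-\tau}$,
\[
 \sum_i\|u_i\|^m\le16(\Lambda+\tau)+4^m\sum_ib_i^m\le C_m(\mathcal I_{n,m}+\tau),
\]
where we used $v_i\le2\ell$. By (ii), the sets $\mathcal C(\hat\vartheta_i)$ and $\mathcal C(\vartheta_i^\gamma)$ have distance at most $2\|u_i\|$. Now apply Lemma~\ref{lem:ident}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:upper}}]
Let $P^{(i)}$ be the first true transition matrix in block $i$, and put $d_i=d(\hat\vartheta_i,\vartheta_i^\gamma)$. Replacing all transition matrices in the block by $P^{(i)}$ changes its conditional law by at most $\ell v_i$ in total variation norm. As $\hat\vartheta_i$ depends only on earlier blocks, Proposition~\ref{prop:orth} gives
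\begin{equation}\label{eq:bias}
 |\E_i\Psi_i-P^{(i)}|\le C_m(d_i^m+\kappa_i^m+v_i).
\end{equation}
Moreover $|N^{-1}\sum_iP^{(i)}-\bar P_n|\le N^{-1}\sum_iv_i+2\ell/n$. Put $\Psi_i^\circ:=\Psi_i-\E_i\Psi_i$. By Lemma~\ref{lem:forecast}, for $\tau\geq1$ and with probability at least $1-e^{-\tau-1}$,
\begin{equation}\label{eq:linear}
 \Big|\hat P_n-\bar P_n-\frac1N\sum_{i=1}^N\Psi_i^\circ\Big|\le C_m\frac{\mathcal I_{n,m}+\tau}n .
\end{equation}

\textbf{To (a):} The $\Psi_i^\circ$ are martingale differences bounded by $C_m$. For $\tau\le n$ the claim follows from \eqref{eq:linear} and the Azuma--Hoeffding inequality, applied to each entry. For $\tau>n$ it follows from $|\hat P_n|\le C_m$.

\textbf{To (b):} The remainder in \eqref{eq:linear} is $o_\P(n^{-1/2})$. Let $\Sigma(\vartheta,x)$ be the covariance matrix of $\Psi_\vartheta$ under $\vartheta$, given $X_0=x$. We first bound it from below. Since $m\ge2$, the derivative of $\E\Psi_\vartheta$ with respect to the true transition matrix, in a direction $V$ with $V\one=0$, equals $V$. Thus
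\[
 \langle V,V\rangle=\mathrm{Cov}\Big(\langle V,\Psi_\vartheta\rangle,\ \sum_{t=1}^\ell\frac{V(X_{t-1},X_t)}{P(X_{t-1},X_t)}\Big).
\]
The sum has variance at most $C\ell\langle V,V\rangle$. By the Cauchy--Schwarz inequality, all eigenvalues of $\Sigma(\vartheta,x)$ are at least $c/\ell$.

By Lemma~\ref{lem:forecast}, $N^{-1}\sum_i(d_i+\kappa_i+v_i)\to0$ in probability. The map $\vartheta\mapsto\Psi_\vartheta$ is bounded and uniformly continuous with respect to $d$. Hence
\[
 \frac1N\sum_i\E_i[\Psi_i^\circ\Psi_i^{\circ T}]=\frac1N\sum_i\Sigma(\vartheta_i^\gamma,X_{(i-1)\ell})+o_\P(1).
\]
All but $o(\sqrt n)$ of the matrices $P_t$ have entries at least $c$, and each of these contracts total variation distances by a factor $1-c$. So covariances of bounded functions of $X_s$ and $X_t$ tend to zero uniformly in $|t-s|\ge\sqrt n$. By Chebyshev's inequality, the average on the right equals its expectation $\Sigma_n$ up to $o_\P(1)$.

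The matrices $\Sigma_n$ are deterministic, bounded and uniformly positive definite. Along any subsequence on which they converge, the martingale central limit theorem \cite[Corollary~3.1]{HH} applies. Therefore $(N\Sigma_n)^{-1/2}\sum_i\Psi_i^\circ$ converges in distribution to $\mathcal N(0,I)$.

Finally, $N^{-1}\sum_i|\E_i\Psi_i-\hat P^{(i)}|\to0$ in probability, by \eqref{eq:bias} and $|\hat P^{(i)}-P^{(i)}|\le d_i+\kappa_i$. The law of large numbers for bounded martingale differences then gives $\hat\Sigma_n=\ell\Sigma_n+o_\P(1)$. Since $n/N\to\ell$, the proof is complete.
\end{proof}

\subsection{Imitating a change of the transition matrix}
In this subsection constants depend only on $P^*$. Put $v:=(e_1-e_2)^T/2$ and $M:=(1-\delta)I+\delta\one\one^T/K$. For a stochastic matrix $M'$, let $M'F^*$ be the kernel $\sum_yM'(x,y)F^*(y,\cdot)$. Both lower bounds follow from an exact identity between laws.

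\begin{prop}\label{prop:mimic}
There is a constant $C_0$ such that the following holds for all small $\delta>0$, all $n$ and all
\[
 0<\eps\le\eps(\delta):=\delta^{\,\log_2\log(1/\delta)+C_0}.
\]
There are random stochastic matrices $M_1,\dots,M_n$, taking finitely many values, with two properties.
\begin{enumerate}[label=(\roman*)]
\item For each $t$ we have $(1-\delta)I\le M_t\le2M$ entrywise, and $\P(M_t\ne M)\le\eps/\eps(\delta)$.
\item Fix any initial state. Average, over $(M_t)$, the law of $Z_1,\dots,Z_n$ in the HMM with transition matrix $P^*$ and kernels $M_tF^*$. The result is their law in the homogeneous HMM with transition matrix $P^*+\eps\one v$ and kernel $MF^*$.
\end{enumerate}
\end{prop}

We identify signed measures on $S^g$ with elements of $(\R^K)^{\otimes g}$. A change of the emission distribution at time $t$ will act on the $t$-th factor through a matrix with zero column sums. These matrices have the basis $J_{xy}:=(e_x-e_K)e_y^T$, where $x<K$ and $y\in S$.

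A \emph{word} $\omega$ is a tensor product in which each factor is $I$ or some $J_{xy}$. Its support is the set of times with a factor other than $I$. We write $|\omega|$ for the size of the support, and $\omega\ni t$ if the support contains $t$. An \emph{operator} is a linear combination of words. For $\rho\ge1$ put
\[
 \Big\|\sum_\omega c_\omega\omega\Big\|_\rho:=\sum_\omega|c_\omega|\rho^{|\omega|}.
\]
This norm is multiplicative under tensor products.

Now let $Q$ be a transition matrix with entries at least $\frac12\min_{x,y}P^*(x,y)$. For the chain with this matrix define
\[
 \br^g_{xy}:=\P\big((X_1,\dots,X_g)\in\cdot\,,\ X_{g+1}=y\mid X_0=x\big),\qquad \rr^g_x:=\sum_y\br^g_{xy}.
\]
In particular $\br^0_{xy}=Q(x,y)$. By the Markov property, the matrix $(e_b-e_a)e_z^T$, acting at time $t$, maps
\begin{equation}\label{eq:pin}
 \br^g_{xy}\longmapsto\br^{t-1}_{xz}\otimes(e_b-e_a)\otimes\br^{g-t}_{zy}.
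\end{equation}
For a row vector $w$ put $w_t:=wQ^t$. Then, for every $x$,
\begin{equation}\label{eq:tele}
 \sum_bw(b)\br^g_{by}=w_{g+1}(y)\,\rr_x^g+\sum_{t=1}^g\sum_{a,b}w_t(b)\;\br^{t-1}_{xa}\otimes(e_b-e_a)\otimes\br^{g-t}_{by}.
\end{equation}
Indeed, let $H_t:=\rr^t_x\otimes\sum_bw_t(b)\br^{g-t}_{by}$. The left side is $H_0$, the first term on the right is $H_g$, and the $t$-th summand is $H_{t-1}-H_t$.

The next lemma is the counterpart of the doubling in Lemma~\ref{lem:double}. It changes an endpoint of a bridge of length $g$ by words that involve only about $\log_2g$ times.

\begin{lemma}\label{lem:bridge}
For all $g\ge0$ and $x,x',y,y'\in S$ there are operators $O,O'$, continuous in $Q$, with $\br^g_{x'y}=O\br^g_{xy}$ and $\br^g_{xy'}=O'\br^g_{xy}$, such that
\[
 \|O\|_\rho,\ \|O'\|_\rho\le W(g):=C\big(C\rho(g+1)\big)^{\log_2(g+1)} .
\]
\end{lemma}
\begin{proof}
We use induction on $g$, simultaneously for $Q$ and its time reversal. For $g=0$ the operators are bounded scalars. Let $\pi$ be the invariant distribution of $Q$. Read backwards, $\br^g_{xy}$ is $\pi(y)/\pi(x)$ times the bridge of the reversed chain from $y$ to $x$. So it suffices to construct $O$, at the cost of a constant factor in each step.

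Put $\kappa=Q^{g+1}(x',y)/Q^{g+1}(x,y)\le C$ and $w=e_{x'}^T-\kappa e_x^T$. Then $w_{g+1}(y)=0$ and $|w_t|\le C$. By \eqref{eq:tele}, $\br^g_{x'y}-\kappa\br^g_{xy}$ is a linear combination, with bounded coefficients, of the $K^2g$ tensors
\[
 \br^{t-1}_{xa}\otimes(e_b-e_a)\otimes\br^{g-t}_{by}.
\]
We produce each of them from $\br^g_{xy}$ by working on the shorter side of $t$. If $g-t\le t-1$, apply \eqref{eq:pin} with $z=a$, and then turn $\br^{g-t}_{ay}$ into $\br^{g-t}_{by}$ by the induction hypothesis. Otherwise apply \eqref{eq:pin} with $z=b$, and turn $\br^{t-1}_{xb}$ into $\br^{t-1}_{xa}$.

In both cases the shorter bridge has a length $g'$ with $g'+1\le(g+1)/2$. Each step of the recursion multiplies the bound on the norm by at most $C\rho(g+1)$, and there are at most $\log_2(g+1)$ steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mimic}]
Put $\eta=\delta/K$ and $\rho=2e/\eta$. Let $Q=Q_s=P^*+s\one v$ for $0\le s\le\eps$. For small $\delta$ these matrices are invertible and satisfy the lower bound on the entries assumed above. There is $\lambda<1$ such that $|wQ^t|\le\lambda^t|w|$ whenever $w\one=0$.

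\emph{Step 1: changing the initial state.} Sum \eqref{eq:tele} over $y$, with $w=e_{x'}^T-e_x^T$. This gives
\[
 \rr^g_{x'}=\rr^g_x+\sum_{j=1}^g\sum_{a,b}w_j(b)\;\br^{j-1}_{xa}\otimes(e_b-e_a)\otimes\rr^{g-j}_b .
\]
Each tensor in the sum is obtained from $\rr^g_x$ by \eqref{eq:pin} with $z=b$, followed by Lemma~\ref{lem:bridge} on the first $j-1$ factors. Hence
\begin{equation}\label{eq:start}
 \rr^g_{x'}=\sum_{j=0}^gO_j\rr^g_x,\qquad\|O_j\|_\rho\le C\rho\lambda^jW(j),
\end{equation}
where $O_j$ acts only on the first $j$ factors.

\emph{Step 2: changing the transition matrix.} Put $w=vQ^{-1}$, so that $w\one=0$. The derivative of $\rr^n_x$ with respect to $s$ has one term for each transition. The term of the $i$-th transition is $\rr^{i-1}_x\otimes\sum_bw(b)\rr_b^{n-i+1}$. Telescope it as in \eqref{eq:tele}, starting at time $i-1$. The boundary term vanishes because $w\one=0$. Summing over $i$, we obtain
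\[
 \frac{d}{ds}\rr^n_x=\sum_{t=1}^n\sum_{a,b}v^{(t)}(b)\;\br^{t-1}_{xa}\otimes(e_b-e_a)\otimes\rr^{n-t}_b,
 \qquad v^{(t)}:=\sum_{k=0}^{t-1}vQ^k ,
\]
and $|v^{(t)}|\le C$. Each tensor here is obtained from $\rr^n_x$ by \eqref{eq:pin} with $z=a$, followed by \eqref{eq:start} on the last $n-t$ factors. Thus
\[
 \frac d{ds}\rr^n_x=\mathcal L_s\rr^n_x,\qquad\mathcal L_s=\sum_{t=1}^n\sum_{j=0}^{n-t}\mathcal L_{s,t,j},\qquad\|\mathcal L_{s,t,j}\|_\rho\le C\rho^2\lambda^jW(j).
\]
The operator $\mathcal L_s$ is continuous in $s$ and does not depend on $x$. The support of each word in $\mathcal L_{s,t,j}$ contains $t$ and is contained in $\{t,\dots,t+j\}$. Writing $\mathcal L_s=\sum_\omega l_s(\omega)\omega$, we get for every time $t$
\[
 \sum_{\omega\ni t}|l_s(\omega)|\rho^{|\omega|}\le\Omega:=C\rho^2\sum_{j\ge0}(j+1)\lambda^jW(j).
\]
Put $k=\log_2(C\rho)$. Then $W(j)=C(j+1)^{k+\log_2(j+1)}$ and $\sup_j(j+1)^k\lambda^{j/2}\le(Ck)^k$. Therefore
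\[
 \Omega\le C\rho^2(Ck)^k\le\rho^{\,\log_2\log\rho+C}\le1/\eps(\delta),
\]
if $C_0$ is large enough.

\emph{Step 3: passing to a mixture.} By Lemma~\ref{lem:positive} in the appendix, there are random matrices $N_t\in\{I,I\pm\eta J_{xy}\}$ with $\P(N_t\ne I)\le\eps/\eps(\delta)$ and
\[
 \rr^n_x\big|_{s=\eps}=\E[N_1\otimes\dots\otimes N_n]\;\rr^n_x\big|_{s=0}.
\]
Apply the kernel $MF^*$ to each coordinate on both sides. This gives (ii) with $M_t:=N_t^TM$. The rows of $N_t^T$ sum to one, so $M_t=(1-\delta)N_t^T+\delta\one\one^T/K$. Its rows sum to one, and its entries differ from those of $M$ by at most $\delta/K$. This gives (i).
\end{proof}

\subsection{Proofs of the minimax theorems}
As in Remark~\ref{rem:partition}, choose a partition for which the matrix $A^*$ of $F^*$ has rank $K$. Let $\mathcal P$ and $\mathcal A$ be the sets of stochastic matrices within distance $r$ of $P^*$ and $A^*$. For small $r$ they satisfy \ref{P}, \ref{E1} and \ref{E2}. Integrating Theorem~\ref{thm:upper}(a) gives
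\begin{equation}\label{eq:risk}
 \E|\hat P_n-P|\le C_m(n^{-1/2}+\mathcal I_{n,m}/n).
\end{equation}

For the lower bounds we use Le Cam's two-point argument. Suppose that a mixture of laws with transition matrix $P^*$ is within $L^1$-distance $1/2$ of a law with transition matrix $P^*+\eps\one v$. Then every estimator has maximal risk at least $3\eps/8$.

The likelihood ratio of the hidden chain under $P^*$ with respect to $P^*+\eps\one v$ has second moment at most $(1+C\eps^2)^n$, by successive conditioning. Taking $F_t=F^*$ and $\eps=cn^{-1/2}$ gives the lower bound $cn^{-1/2}$ in both theorems.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:law}}]
Apply Proposition~\ref{prop:mimic} with $\delta/2$ in place of $\delta$, and with $\eps=\eps(\delta/2)$. All kernels that occur are within distance $\delta$ of $F^*$, and the two laws coincide. So for every $n$,
\[
 R_n(\delta)\ge\tfrac38\,\eps(\delta/2)=\delta^{(1+o(1))\log_2\log(1/\delta)},
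\]
even if $F=F^*$ is known.

For the upper bound use the constant dictionary. With $\delta':=\max\{\delta,1/n\}$ we have $\mathcal I_{n,m}\le C\log n+n(2\delta')^m$. Put $h=\log(1/\delta')$ and
\[
 m=\lfloor\log_2h-2\log_2\log h\rfloor .
\]
Then $m=(1+o(1))\log_2h$ and $m2^m=o(h)$. Hence $C_m=(1/\delta')^{o(1)}\le n^{o(1)}$. By \eqref{eq:risk}, the risk is at most $n^{-1/2+o(1)}+(\delta')^{(1+o(1))\log_2h}$. If $\delta\le1/n$, the second term is negligible. Otherwise $\delta'=\delta$, and the claim follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:bits}}]
For the upper bound let $\delta\le r$. Combine the sequences in $\mathcal S$ with a $1/n$-net of $\mathcal P$, and use \eqref{eq:risk} with $m=2$ and $\mathcal I_{n,2}\le\Lambda+C\log n$.

For the lower bound apply Proposition~\ref{prop:mimic} with $\delta/2$ and $\eps=c\Lambda/n$, where $c$ is small depending on $\delta$. Put $k=8n\eps/\eps(\delta/2)$. With probability at least $7/8$, at most $k$ of the $M_t$ differ from $M$. Condition on this event. This changes the mixture by at most $1/4$ in $L^1$.

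Let $\P'$ be the law of the homogeneous HMM in the proposition. Generate $Z_t$ by first drawing a state from $M_t(X_t,\cdot)$ and then applying $F^*$. On this larger sample space, $M_t\le2M$ shows that each component of the conditioned mixture has a density with respect to $\P'$ with second moment at most
\[
 4^k(1+C\eps^2)^n\le e^{\Lambda/2}.
\]
By Jensen's inequality the same holds for the density of $Z_1,\dots,Z_n$.

Draw $\lfloor e^\Lambda\rfloor-1$ components independently. The average of their densities differs from the density of the conditioned mixture by an expected squared $L^2(\P')$-norm of at most $e^{\Lambda/2}/(\lfloor e^\Lambda\rfloor-1)\le1/16$. So for some draw, the average is within $L^1$-distance $1/4+1/4$ of $\P'$. Let $\mathcal S$ consist of the drawn sequences and the constant sequence $MF^*$. Then $|\mathcal S|\le e^\Lambda$ and $R(\mathcal S)\ge3\eps/8$.
\end{proof}

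\appendix
\section{From operators to mixtures}
\noindent
The following lemma combines the tree estimate of cluster expansions, see \cite{KP}, with the measure of Shearer \cite{She,SS}.

\begin{lemma}\label{lem:positive}
Let $0<\eta\le1$ and $\rho=2e/\eta$. Let $\mathcal L_s=\sum_{|\omega|\ge1}l_s(\omega)\omega$ be operators on $(\R^K)^{\otimes n}$, continuous in $s\in[0,\eps]$, such that for all $t$
\[
 \int_0^\eps\sum_{\omega\ni t}|l_s(\omega)|\rho^{|\omega|}\,ds\le\kappa\le1 .
\]
Let $\mathcal T_s$ solve $\frac d{ds}\mathcal T_s=\mathcal L_s\mathcal T_s$ with $\mathcal T_0=I$. Then $\mathcal T_\eps=\E[N_1\otimes\dots\otimes N_n]$ for random matrices $N_t\in\{I,I\pm\eta J_{xy}\}$ with $\P(N_t\ne I)\le\kappa$.
\end{lemma}
\begin{proof}
\emph{Step 1: expansion into disjoint words.} We have
\[
 \mathcal T_\eps=\sum_{k\ge0}\frac1{k!}\sum_{\omega_1,\dots,\omega_k}\int_{[0,\eps]^k}\prod_{i=1}^kl_{s_i}(\omega_i)\omega_i\;ds_1\cdots ds_k ,
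\]
where the product is ordered by decreasing $s_i$. Join two indices if their words have overlapping supports. Different connected components commute. Since $J_{xy}J_{x'y'}\in\{0,\pm J_{xy'}\}$, the product of the words in a component is zero or, up to sign, a word supported on the union of their supports.

Let $\sum_\omega c_\omega\omega$ be the part of the series that comes from connected tuples with $k\ge1$. Call a set $\Gamma$ of words a \emph{packing} if their supports are non-empty and pairwise disjoint. Grouping the indices by components gives
\begin{equation}\label{eq:packing}
 \mathcal T_\eps=\sum_{\Gamma\text{ packing}}\ \prod_{\omega\in\Gamma}c_\omega\omega .
\end{equation}

Put $z_\omega:=|c_\omega|\eta^{-|\omega|}$ and $a(\omega):=(2/\eta)^{|\omega|}\int_0^\eps|l_s(\omega)|\,ds$. By assumption, $\sum_{\omega\ni t}a(\omega)e^{|\omega|}\le\kappa$. Every connected tuple that covers $t$ has a spanning tree rooted at a word containing $t$. By the exponential formula for labelled trees,
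\[
 \sum_{\omega\ni t}z_\omega2^{|\omega|}\le\sup_h\sum_{\omega\ni t}a(\omega)\phi_h(\omega).
\]
Here $\phi_h$ counts the trees of height at most $h$, that is,
\[
 \phi_0=1,\qquad\phi_{h+1}(\omega)=\exp\Big(\sum_{\omega':\,\supp\omega'\cap\supp\omega\ne\emptyset}a(\omega')\phi_h(\omega')\Big).
\]
Induction gives $\phi_h(\omega)\le e^{|\omega|}$. Hence
\begin{equation}\label{eq:small}
 \sum_{\omega\ni t}z_\omega2^{|\omega|}\le\kappa\le1 .
\end{equation}

\emph{Step 2: random signs.} Let $c_\omega\ne0$, and let $J^t$, $t\in\supp\omega$, be the non-trivial factors of $\omega$. Choose signs $\sigma_t$ uniformly subject to $\prod_t\sigma_t=\operatorname{sign}c_\omega$. Every product over a non-empty proper subset of the signs has mean zero. Therefore
\[
 T_\omega:=\E\bigotimes_{t\in\supp\omega}(I+\eta\sigma_tJ^t)=I+\operatorname{sign}(c_\omega)\,\eta^{|\omega|}\omega ,
\]
with identity factors at the other times. Thus $c_\omega\omega=z_\omega(T_\omega-I)$.

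\emph{Step 3: a random packing.} For $H\subseteq\{1,\dots,n\}$, let $\Xi(H)$ be the sum of $\prod_{\omega\in\Gamma}(-z_\omega)$ over the packings supported in $H$. For $t\in H$,
\[
 \Xi(H)=\Xi(H\setminus\{t\})-\sum_{\omega\ni t,\ \supp\omega\subseteq H}z_\omega\,\Xi(H\setminus\supp\omega).
\]
We claim that $\Xi(H)\ge\frac12\Xi(H\setminus\{t\})>0$. If this holds for all smaller sets, then $\Xi(H\setminus\supp\omega)\le2^{|\omega|-1}\Xi(H\setminus\{t\})$, and \eqref{eq:small} gives it for $H$. Since $\Xi(\emptyset)=1$, the claim follows by induction.

Let $H_\Gamma$ be the set of times not covered by $\Gamma$, and put $q(\Gamma):=\Xi(H_\Gamma)\prod_{\omega\in\Gamma}z_\omega\ge0$. Multiplying out gives the polynomial identity
\[
 \sum_\Gamma\prod_{\omega\in\Gamma}z_\omega(y_\omega-1)=\sum_\Gamma q(\Gamma)\prod_{\omega\in\Gamma}y_\omega .
\]
Setting all $y_\omega=1$ shows that $q$ is a probability distribution. Differentiating at that point shows that $\omega\in\Gamma$ has probability $z_\omega$. Operators within a packing commute, so we may also substitute $y_\omega=T_\omega$. With \eqref{eq:packing} this yields $\mathcal T_\eps=\sum_\Gamma q(\Gamma)\prod_{\omega\in\Gamma}T_\omega$.

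Draw $\Gamma$ from $q$, and then draw the signs independently for each $\omega\in\Gamma$. Put $N_t=I+\eta\sigma_tJ^t$ at the covered times and $N_t=I$ otherwise. Then $\mathcal T_\eps=\E[N_1\otimes\dots\otimes N_n]$ and $\P(N_t\ne I)=\sum_{\omega\ni t}z_\omega\le\kappa$.
\end{proof}

\end{document}
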